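\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{exam}{Example}
\newtheorem{rema}{Remark}

\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{On the distribution of the extremal range at small distances}
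\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extremal range of a random field on $\R^d$ is the distance from a site where a threshold is exceeded to the nearest site where it is not. Its distribution function is known to first order at the origin, in terms of two Lipschitz--Killing curvature densities of the excursion set. For a class of stationary $C^2$ fields that need be neither Gaussian nor isotropic, we expand it to order $d+2$. It agrees with the Steiner polynomial of the curvature densities through order $r^{d+1}$. The next term, of order $r^{d+2}$, has an explicit coefficient given by the law of the Hessian at a zero of the gradient. In every dimension, this coefficient is not determined by the curvature densities. For Gaussian fields we bound the remainder at all thresholds simultaneously, and show that it is $O(r^{d+4})$ when the paths are $C^4$. We also prove that the density of the rescaled Gaussian extremal range converges uniformly at high thresholds.
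\end{abstract}

\section{Introduction}

The impact of an extreme event in space depends on how far it extends. To measure this extent locally, Cotsakis, Di Bernardino and Opitz \cite{CDO} introduced the \emph{extremal range} $R_0^{(u)}$: the distance from the origin to the complement of the excursion set above $u$, given that the origin belongs to that set. Their main theorem is the first-order formula
\begin{equation}\label{eq:first}
\lim_{r\to0}\frac{\P(R_0^{(u)}\le r)}{r}=\frac{2C_{d-1}^*}{C_d^*},
\end{equation}
where $C_d^*$ is the volume density of the excursion set and $2C_{d-1}^*$ is its surface area density. Campbell, Di Bernardino and Opitz \cite{CaDO} have since based a method of inference for spatial extremes on \eqref{eq:first}.

In stochastic geometry, the law of $R_0^{(u)}$ is called the spherical contact distribution of the complement of the excursion set. Last and Schassberger \cite{LS98}, for germ--grain models, and Hug, Last and Weil \cite{HLW}, for general closed sets, represented contact distributions through curvature measures and a local reach function. Under an integrability condition, this gives the first derivative at zero. The second derivative was studied for smooth grain models in \cite{LS01}, and first derivatives for finite structuring elements in \cite{KR}. For $d=1$ the question is that of short excursions, which for Gaussian processes goes back to Rice \cite{Rice} and Longuet-Higgins \cite{LH}. Refined asymptotics for Gaussian excursion sets in higher dimensions, such as \cite{TTA} on the Euler characteristic approximation and \cite{CHS} on cluster volumes, concern the limit $u\to\infty$.

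Steiner's formula \cite{Federer} suggests that \eqref{eq:first} is the first term of a polynomial of degree $d$ involving all the Lipschitz--Killing curvature (LKC) densities $C_0^*,\dots,C_d^*$. However, Steiner's formula holds only for radii below the reach, and a random field typically has critical values arbitrarily close to $u$. No deterministic radius is then small enough. In this paper we determine the resulting error. Under a continuity condition and a moment condition, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:intro}
C_d^*\,\P(R_0^{(u)}\le r)=\sum_{j=1}^d(-1)^{j-1}\omega_j\,C_{d-j}^*\,r^j+\frac{\omega_d}{d+2}\,K\,r^{d+2}+o(r^{d+2}),
\end{equation}
together with the corresponding expansion of the density. Here $\omega_j$ is the volume of the unit ball of $\R^j$. When the conditions hold for a stationary field $X$ at a constant level $u$,
\[
K=p_{X(0),\nabla X(0)}(u,0)\;\E\Big[\int_0^{m}\det\big(\nabla^2X(0)+aI\big)\d a\ \Big|\ X(0)=u,\ \nabla X(0)=0\Big],
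\]
where $m$ is the negative part of the smallest eigenvalue of $\nabla^2X(0)$. To our knowledge, for $d\ge2$ neither the order of the error in the Steiner approximation nor its coefficient was previously known, even for Gaussian fields. The order is optimal: in every dimension there are smooth Gaussian fields with the same LKC densities and different values of $K$.

Our assumption is stronger than the positive reach assumption of \cite{CDO}. Some strengthening is necessary, since we show that positive reach and a finite surface area density do not by themselves imply \eqref{eq:first}. The expansion \eqref{eq:intro} covers $C^2$ Gaussian fields, their scale and location mixtures, $\chi^2$ fields, and Student fields with at least $d+2$ degrees of freedom.

For Gaussian fields we also let the threshold vary. We obtain a remainder bound valid for all thresholds, and prove that the density of $uR_0^{(u)}$ converges uniformly as $u\to\infty$. This convergence was left open in \cite[Section~4.1.1]{CDO}. It implies, for these fields, the equicontinuity that is assumed in \cite[Theorem~1]{CaDO}.

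The paper is arranged as follows. Section~\ref{sec:defs} sets out the notation and the assumption. Section~\ref{sec:main} contains the general expansion, Section~\ref{sec:gauss} the results for Gaussian fields, and Section~\ref{sec:examples} explicit formulas. Auxiliary facts and the counterexample are collected in Appendix~\ref{app:tech}. The results of Sections~\ref{sec:defs}--\ref{sec:gauss} are proved in Appendix~\ref{app:proofs}.

\section{The extremal range and the regularity assumption}\label{sec:defs}

We write $\norm\cdot$ for Euclidean and operator norms, $B(s,r)$ and $B^\circ(s,r)$ for closed and open balls, $\Leb_d$ for Lebesgue measure and $\Leb_{d-1}$ for $(d-1)$-dimensional Hausdorff measure. The latter is written $\mathrm dn$ on the unit sphere $\Sph$. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $\bar\Phi=1-\Phi$. The constant $C$ may change from line to line.

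For a symmetric $d\times d$ matrix $A$, put $A[s]=\ip{s}{As}$, and let $A^{(n)}$ be the restriction of this quadratic form to $n^\perp$. Determinants of size zero equal $1$. Set
\[
m(A):=\max\{0,-\lambda_{\min}(A)\},\qquad \cD(A):=\int_0^{m(A)}\det(A+aI)\d a .
\]
The function $\cD$ is continuous and positively homogeneous of degree $d+1$.

\begin{defi}[Extremal range \cite{CDO}]
For a random field $X$ and a threshold function $u$ on $\R^d$, let $E_X(u):=\{s:X(s)>u(s)\}$ and $\tilde R^{(u)}(s):=\dist(s,E_X(u)^c)$. The extremal range $R_0^{(u)}$ has the law of $\tilde R^{(u)}(0)$ given $0\in E_X(u)$.
\end{defi}

Let $\cC=C^2(\R^d)$, with the topology of locally uniform convergence of the derivatives of order at most two.

\begin{defi}[Local quantities]\label{def:local}
For $z\in\cC$ and $r>0$, let $H=H(z):=\nabla^2z(0)$ and
\[
M(z):=\min\Big\{x\ge1:\sup_{B(0,1/x)}\norm{\nabla^2z}\le x\Big\},\qquad
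w_r(z):=\sup_{B(0,2r)}\norm{\nabla^2z-H}.
\]
If $z(0)=0$ and $g=\nabla z(0)\ne0$, let $n=g/\norm g$, let $\kappa_1,\dots,\kappa_{d-1}$ be the eigenvalues of $-H^{(n)}/\norm g$, and put
\[
J_r(z):=\prod_{i=1}^{d-1}(1-r\kappa_i),\qquad
\delta(z):=\sup\{t\ge0: z>0\text{ on }B^\circ(tn,t)\}.
\]
\end{defi}

The $\kappa_i$ are the principal curvatures of $\{z\ge0\}$ at the origin, and $\delta$ is the local reach of \cite{HLW}. The balls $B^\circ(tn,t)$ increase with $t$, so $\delta\ge r$ if and only if $z>0$ on $B^\circ(rn,r)$. Exhausting this ball by compact balls shows that $\delta$ is measurable. We shall also use the elementary bounds
\begin{equation}\label{eq:M}
\norm{H(z)}\le M(z)\le1+\sup_{B(0,1)}\norm{\nabla^2z},\qquad M(z_1\pm z_2)\le M(z_1)+M(z_2).
\end{equation}

\begin{assu}[with exponent $q>d-1$]\label{ass}
We have $E_X(u)=\{Z>0\}$ for a stationary field $Z$ with $C^2$ paths and $\P(Z(0)>0)>0$, and the following conditions hold.
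\begin{enumerate}
\item[(i)] The vector $(Z(0),\nabla Z(0))$ has a density $p$. For some $\varepsilon>0$, there are versions of the finite measures
\[
\mu_{v,g}:=p(v,g)\,\P\big(Z\in\cdot\mid Z(0)=v,\ \nabla Z(0)=g\big)
\]
on $\cC$ that are carried by $\{z(0)=v,\nabla z(0)=g\}$ and weakly continuous in $(v,g)\in(-\varepsilon,\varepsilon)\times\R^d$.
\item[(ii)] With $\mu_g:=\mu_{0,g}$, the function $h(g):=\int M^q\d\mu_g$ is bounded on $B(0,1)$, and $\int_{\R^d}\norm g\,h(g)\d g<\infty$.
\end{enumerate}
\end{assu}

Under this assumption, $\partial E_X(u)=\{Z=0\}$ is almost surely a $C^2$ hypersurface (Lemma~\ref{lem:KR} in Appendix~\ref{app:tech}).

\begin{defi}[LKC densities and Steiner polynomial]\label{def:LKC}
Let $e_j$ be the $j$th elementary symmetric function of the principal curvatures of $\{Z\ge0\}$, with $e_0=1$. Define $C_d^*:=\P(Z(0)>0)$,
\[
C_{d-j}^*:=\frac1{j\omega_j}\,\E\int_{\{Z=0\}\cap[0,1]^d}e_{j-1}\d\Leb_{d-1}\quad(1\le j\le d),\qquad
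S(r):=\sum_{j=1}^d(-1)^{j-1}\omega_jC_{d-j}^*r^j .
\]
\end{defi}

These are the intensities of the usual curvature measures. In particular, $C_d^*$ and $C_{d-1}^*$ are the quantities in \eqref{eq:first}, and $C_0^*$ is the Euler characteristic density. Their finiteness is part of Theorem~\ref{thm:main}.

We call a Gaussian field $G$ \emph{regular} if it is stationary and centered, with unit variance and $C^2$ paths, and if $\Lambda:=\mathrm{Cov}(\nabla G(0))$ is invertible. Its Hessian is allowed to be degenerate.

\begin{prop}\label{prp:models}
Let $G,G_1,\dots,G_k$ be independent copies of a regular Gaussian field, and let $u$ be constant. Assumption~\ref{ass} holds in the following cases.
\begin{enumerate}
\item[(a)] $E_X(u)=\{G>U\}$, where $U$ is a stationary $C^2$ field independent of $G$ with $\E[(1+\norm{\nabla U(0)})M(U)^q]<\infty$. In particular, it holds for every $q$ if $X$ is $G$, $G+V$ or $VG$, where $V$ is any random variable independent of $G$, positive in the last case.
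\item[(b)] $X=G_1^2+\dots+G_k^2$ and $u>0$, for every $q$.
\item[(c)] $X=G/(G_1^2+\dots+G_k^2)^{1/2}$ with $k>d$, for every $q<k$.
\end{enumerate}
\end{prop}

\begin{rema}[Discussion of Assumption~\ref{ass}]
The assumption bears on the excursion set, so $Z$ need not be $X-u$; this freedom is used for scale mixtures and Student fields. Neither isotropy nor ergodicity is required. Mat\'ern fields with $\nu>2$ are regular, so Proposition~\ref{prp:models} applies to all four models simulated in \cite{CDO}. For the Student model there ($d=2$, $k=3$), it gives only $q<3$. Excursion sets with corners are not covered.
\end{rema}

\section{Expanding the extremal range in the Lipschitz--Killing curvatures}\label{sec:main}

We start from an exact formula. It is the representation of contact distributions in \cite{LS98,HLW}, written by means of the Kac--Rice formula. The monotonicity it contains is Kneser's property of parallel volumes; see \cite{Stacho}.

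\begin{prop}\label{prp:density}
Under Assumption~\ref{ass}, the law of $R_0^{(u)}$ has on $[0,\infty)$ the density
\begin{equation}\label{eq:density}
f(r)=\frac1{C_d^*}\int_{\R^d}\norm g\int J_r\,\I{\delta\ge r}\d\mu_g\d g,\qquad r>0 .
\end{equation}
The function $r^{1-d}f(r)$ is non-increasing, and $f(r)\le d/r$.
\end{prop}

Removing the indicator from \eqref{eq:density} gives $S'(r)/C_d^*$. We therefore need to know when $\delta<r$. The next lemma shows that this requires a gradient of order $r$, and that the critical size of the gradient does not depend, to leading order, on its direction.

\begin{lemm}\label{lem:ball}
Let $z\in\cC$ satisfy $z(0)=0$ and $\norm{\nabla z(0)}=ra$, with $r,a>0$.
\begin{enumerate}
\item[(a)] If $a>\sup_{B(0,2r)}\norm{\nabla^2z}$, or if $a>m(H)+w_r$, then $\delta\ge r$.
\item[(b)] If $a<m(H)-w_r$, then $\delta<r$.
\end{enumerate}
\end{lemm}

The full Hessian appears here, whereas the curvatures involve only $H^{(n)}$. The reason is that a tangent ball can also be stopped by a second sheet of the level set. We now state the main result.

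\begin{theo}\label{thm:main}
Let $d\ge1$ and let Assumption~\ref{ass} hold with exponent $q>d-1$. The integrals defining $C_0^*,\dots,C_{d-1}^*$ converge absolutely, and the following hold as $r\to0$.
\begin{enumerate}
\item[(a)] If $q<d+1$, then $C_d^*f(r)=S'(r)+O(r^q)$, and so $C_d^*\,\P(R_0^{(u)}\le r)=S(r)+O(r^{q+1})$.
\item[(b)] If $q>d+1$, then
\[
K:=\int\cD(H)\d\mu_0=p(0,0)\,\E\big[\cD(\nabla^2Z(0))\mid Z(0)=0,\ \nabla Z(0)=0\big]
\]
is finite, and
\begin{align}
C_d^*\,f(r)&=S'(r)+\omega_dK\,r^{d+1}+o(r^{d+1}),\label{eq:main-density}\\
C_d^*\,\P(R_0^{(u)}\le r)&=S(r)+\frac{\omega_d}{d+2}\,K\,r^{d+2}+o(r^{d+2}).\label{eq:main-cdf}
\end{align}
\end{enumerate}
\end{theo}

Since $\omega_1=2$, the linear term is \eqref{eq:first}. Already under (a), the law of the extremal range near zero determines every ratio $C_j^*/C_d^*$. Under (b), there is no term in $r^{d+1}$. The exponent $d+2$ reflects the probability that the field is within $O(r^2)$ of the threshold while its gradient is $O(r)$.

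\section{Gaussian fields at high thresholds and small distances}\label{sec:gauss}

In this section $X$ is a regular Gaussian field and $u\in\R$ is constant. We take $Z=X-u$ and write $f_u$, $S_u$, $K_u$ for $f$, $S$, $K$. The matrix $W:=\nabla^2X(0)+X(0)\Lambda$ is independent of $(X(0),\nabla X(0))$, so
\begin{equation}\label{eq:Ku}
C_d^*=\bar\Phi(u),\qquad K_u=\frac{\varphi(u)}{(2\pi)^{d/2}\sqrt{\det\Lambda}}\;\E\,\cD(W-u\Lambda).
\end{equation}

\subsection{A remainder bound valid at all thresholds}

Theorem~\ref{thm:main} concerns a fixed threshold. For Gaussian fields, the expansion remains accurate as long as $r$ is small compared with $1/\bar u$, where $\bar u:=1+|u|$.

\begin{theo}\label{thm:uniform}
There are constants $r_0,C>0$ and a function $\eta$ with $\eta(r)\to0$ as $r\to0$, depending only on the law of $X$, such that for all $u\in\R$ and $0<r\le r_0$,
\begin{equation}\label{eq:uniform}
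\big|\bar\Phi(u)f_u(r)-S_u'(r)-\omega_dK_ur^{d+1}\big|\le C\varphi(u)\big\{(\bar ur)^{d+3}+\bar u^dr^{d+1}\eta(r)\big\}.
\end{equation}
If $X$ has $C^4$ paths, one can take $\eta=0$. In that case the remainder in \eqref{eq:main-cdf} is $O(r^{d+4})$.
\end{theo}

The next proposition shows that the term in $r^{d+2}$ is really present, and that the LKC densities cannot describe the distribution function to any order beyond $r^{d+1}$.

\begin{prop}\label{prp:sharp}
Let $d\ge1$ and $\lambda>0$.
\begin{enumerate}
\item[(a)] If $\Lambda=\lambda I$, then $K_u\sim(-1)^d\varphi(u)(2\pi\lambda)^{-d/2}(\lambda u)^{d+1}/(d+1)$ as $u\to\infty$.
\item[(b)] There is a family $(X_\epsilon)_{0<\epsilon<1}$ of isotropic regular Gaussian fields with $C^\infty$ paths and $\Lambda=\lambda I$ such that, for every $u\in\R$, the densities $C_0^*,\dots,C_d^*$ do not depend on $\epsilon$, while $K_u\to-\infty$ as $\epsilon\to0$.
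\end{enumerate}
\end{prop}

\subsection{Uniform convergence of the density}

The weak convergence of $uR_0^{(u)}$ for isotropic fields is Proposition~2 of \cite{CDO}, which rests on the parabolic limit of Kac and Slepian \cite{KS}. Formula \eqref{eq:density} gives convergence of the densities.

\begin{theo}\label{thm:limit}
Let $\xi\sim N(0,\Lambda)$ and $n=\xi/\norm\xi$. As $u\to\infty$, the density $u^{-1}f_u(t/u)$ of $uR_0^{(u)}$ converges, uniformly in $t\in(0,\infty)$, to
\[
f_\infty(t):=\E\Big[\norm\xi\,\det\Big(I-\frac{t\,\Lambda^{(n)}}{\norm\xi}\Big)\I{\norm\xi>t\norm\Lambda}\Big].
\]
This is a probability density, continuous on $[0,\infty)$. If $\Lambda=\lambda I$, then
\[
\int_t^\infty f_\infty(x)\d x=\E\exp\big(-t\norm\xi-\lambda t^2/2\big).
\]
\end{theo}

\begin{rema}
It follows that the limits $u\to\infty$ and $t\to0$ of $t^{-1}\P(uR_0^{(u)}\le t)$ can be taken in either order, or jointly. The result is $\E\norm\xi$, which for $\Lambda=\lambda I$ is the constant $\sqrt{2\lambda}\,\Gamma(\frac{d+1}2)/\Gamma(\frac d2)$ anticipated in \cite{CDO}. The rescaled densities are also asymptotically equicontinuous at zero, which is condition~(9) of \cite{CaDO}.
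\end{rema}

\section{Explicit formulas}\label{sec:examples}

Let $X$ be regular and isotropic, with $\Lambda=\lambda I$ and $\mathrm{Var}(\partial_1^2X(0))=3\beta$. In terms of Kronecker symbols,
\begin{equation}\label{eq:covW}
\E[W_{ij}W_{kl}]=\beta(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\lambda^2\delta_{ij}\delta_{kl}.
\end{equation}
The LKC densities are the classical ones of the Gaussian Kinematic Formula \cite{AT}. With $\mathrm{He}_j$ the monic Hermite polynomials, they give
\begin{equation}\label{eq:Siso}
S_u(r)=\varphi(u)\sum_{j=1}^d\binom dj\frac{\omega_d}{\omega_{d-j}}\Big(\frac\lambda{2\pi}\Big)^{j/2}\mathrm{He}_{j-1}(-u)\,r^j .
\end{equation}

\begin{exam}[The line]
For $d=1$ we have $\cD(A)=-m(A)^2/2$, so
\[
\P(R_0^{(u)}\le r)=\frac{\varphi(u)}{\bar\Phi(u)}\Big\{\sqrt{\frac{2\lambda}\pi}\,r-\frac{\E(\lambda u-W)_+^2}{3\sqrt{2\pi\lambda}}\,r^3\Big\}+o(r^3).
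\]
At $u=0$, this agrees with the classical asymptotics for short intervals between zeros \cite{Rice,LH}.
\end{exam}

\begin{exam}[The plane]
For $d=2$, \eqref{eq:covW} shows that the eigenvalues of $\lambda uI-W$ are $A\pm B$, where $A\sim N(\lambda u,2\beta-\lambda^2)$, $B\ge0$, and $B^2$ is exponential with mean $2\beta$ and independent of $A$. The expectation $\E[(x^2-B^2)\I{B>x}]$ equals $x^2-2\beta$ for $x\le0$ and $-2\beta e^{-x^2/(2\beta)}$ for $x>0$. Integrating it over $x>-A$ gives
\[
\E\,\cD(W-\lambda uI)=\E\Big[\tfrac13A_+^3-2\beta A_+-2\beta\sqrt{2\pi\beta}\;\Phi\Big(\frac{\min(A,0)}{\sqrt\beta}\Big)\Big]=:c_u .
\]
Therefore
\[
\P(R_0^{(u)}\le r)=\frac{\varphi(u)}{\bar\Phi(u)}\Big\{\sqrt{\frac{\pi\lambda}2}\,r-\frac{\lambda u}2\,r^2+\frac{c_u}{8\lambda}\,r^4\Big\}+o(r^4).
\]
For the covariance $e^{-\norm s^2/2}$ we have $\lambda=\beta=1$, and Theorem~\ref{thm:uniform} gives
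\[
\P(R_0^{(0)}\le r)=r-\Big(\frac3{16}+\frac1{6\pi}\Big)r^4+O(r^6).
\]
\end{exam}

\begin{rema}[The Euler characteristic approximation on small balls]
Applying Theorem~\ref{thm:main} to $-X$ at level $-u$ yields
\[
\P\Big(\max_{B(0,r)}X\ge u\Big)=\bar\Phi(u)+S_{-u}(r)+\frac{\omega_d}{d+2}K_{-u}r^{d+2}+o(r^{d+2}).
\]
By \eqref{eq:Siso}, the first two terms form the usual Euler characteristic approximation for the ball \cite{AT}. We thus obtain its leading error as $r\to0$ at a fixed level. This complements the bounds of \cite{TTA} for a fixed domain as $u\to\infty$.
\end{rema}

\section{Conclusion}

For the fields of Theorem~\ref{thm:main}(b), the LKC densities describe the distribution function of the extremal range through order $r^{d+1}$, and in general no further. The first correction comes from critical points whose values are close to the threshold, and it is computable from the law of the Hessian at one site. We have not determined the size of the correction for fields that are only once differentiable, such as Mat\'ern fields with $1<\nu\le2$, or its exact order for Student fields with $d+1$ degrees of freedom.

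\appendix

\section{Technical tools and a counterexample}\label{app:tech}

\subsection{A case where positive reach does not give the first-order formula}

The following construction is modelled on the lattice of holes that \cite[Appendix~A.3]{CDO} uses for another purpose. Let $d\ge2$. Take independently $L$ with $\P(L\le x)=\sqrt x$ for $x\in[0,1]$, a uniform rotation $\Theta$, and $V$ uniform on $[0,1]^d$. Let $\psi$ be a smooth radial function supported in $B(0,1/2)$ with $\{\psi\ge1/2\}=B(0,1/4)$, and set
\[
X(s)=1-2\sum_{c\in L\Theta(\mathbb Z^d+V)}\psi\big((s-c)/L^2\big).
\]
This field is stationary, isotropic and $C^\infty$. The set $E_X(0)^c$ consists of disjoint closed balls of radius $L^2/4$. Its intersection with a compact convex window is a finite union of disjoint compact convex sets, and so has positive reach. Moreover,
\[
\P(X(0)>0\mid L)=1-\omega_d(L/4)^d\ge\tfrac12,\qquad 2C_{d-1}^*=d\,\omega_d4^{1-d}\,\E L^{d-2}<\infty .
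\]
Every point is within $\sqrt dL/2$ of the center of a hole. For small $r$, therefore, $\P(R_0^{(0)}\le r)\ge\frac12(2r/\sqrt d)^{1/2}$. The left side of \eqref{eq:first} is infinite and the right side is finite.

Thus Theorem~1 of \cite{CDO} needs an integrability hypothesis. In the pathwise tube formula, both the $O(r^2)$ term and the range of admissible radii are random.

\subsection{A Kac--Rice formula with measurable weights}

We use Bulinskaya's lemma in the following form \cite[Proposition~6.11]{AW}. If a stationary $C^1$ field on $\R^d$ takes values in $\R^k$ with $k>d$, and its marginal density is bounded near $0$, then it almost surely has no zero.

The next lemma is a version of the Kac--Rice formula. We include a proof because the weight $\I{\delta\ge r}$ is only measurable. The argument, by truncation and continuity in the level, follows \cite{AW,AAL}.

\begin{lemm}\label{lem:KR}
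Under Assumption~\ref{ass}, almost surely $\nabla Z\ne0$ on $\{Z=0\}$. For every Borel function $\Psi:\R^d\times\cC\to[0,\infty]$,
\begin{equation}\label{eq:KR}
\E\int_{\{Z=0\}}\Psi\big(s,Z(s+\cdot)\big)\,\Leb_{d-1}(\mathrm ds)=\int_{\R^d}\int_{\R^d}\norm g\int\Psi(s,z)\,\mu_g(\mathrm dz)\d g\d s .
\end{equation}
\end{lemm}

\begin{proof}
The density $p(v,g)=\mu_{v,g}(\cC)$ is continuous near $(0,0)$, so the first claim is Bulinskaya's lemma for $(Z,\nabla Z)$. Both sides of \eqref{eq:KR} define measures carried by $\bigcup_{\ell\ge2}\R^d\times O_\ell$, where the increasing open sets $O_\ell$ are
\[
O_\ell=\Big\{z:\ 1/\ell<\norm{\nabla z(0)}<\ell,\ \sup_{B(0,1)}\norm{\nabla^2z}<\ell\Big\}.
\]
Let $\psi:\R^d\to[0,1]$ be continuous with compact support, and let $\phi:\cC\to[0,1]$ be continuous and zero outside $O_\ell$. Put
\[
\mathcal I(v)=\int_{\{Z=v\}}\psi(s)\,\phi(Z(s+\cdot))\,\Leb_{d-1}(\mathrm ds).
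\]
The integrand is continuous in $s$ and has compact support in $\{\nabla Z\ne0\}$. By the implicit function theorem and a partition of unity, $\mathcal I$ is continuous.

Cover the support of $\psi$ by finitely many fixed balls of diameter $1/(2\ell^2)$. If one of them contains a point $s_0$ with $Z(s_0+\cdot)\in O_\ell$, then $\norm{\nabla Z-\nabla Z(s_0)}\le\norm{\nabla Z(s_0)}/2$ throughout that ball. Inside it, each level set projects injectively to $\nabla Z(s_0)^\perp$, with Jacobian at least $1/2$. Hence $\mathcal I$ is bounded by a constant depending only on $\ell$ and the support of $\psi$, and $\E\mathcal I$ is continuous.

For bounded Borel $\chi$ supported in $(-\varepsilon,\varepsilon)$, the coarea formula and stationarity give
\[
\int\chi(v)\,\E\mathcal I(v)\d v=\Big(\int\psi\Big)\E\big[\chi(Z(0))\norm{\nabla Z(0)}\phi(Z)\big].
\]
Thus $\E\mathcal I(v)=(\int\psi)\int_{B(0,\ell)}\norm g\int\phi\d\mu_{v,g}\d g$ for almost every $v\in(-\varepsilon,\varepsilon)$. Both sides are continuous, so they agree at $v=0$.

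By monotone approximation, the two measures in \eqref{eq:KR} agree, and are finite, on each product of a bounded open subset of $\R^d$ with an open subset of $O_\ell$. The $\pi$--$\lambda$ theorem completes the proof.
\end{proof}

\subsection{A spherical average}

\begin{lemm}\label{lem:average}
For every symmetric $d\times d$ matrix $A$,
\[
\int_{\Sph}\int_0^{m(A)}a\,\det(A^{(n)}+aI)\d a\d n=-\omega_d\,\cD(A).
\]
\end{lemm}

\begin{proof}
In an orthonormal basis containing $n$, one sees that $\det(A^{(n)}+aI)=\adj(A+aI)[n]$, where $\adj$ denotes the adjugate. The integral of this over $\Sph$ is $\omega_d\tr\adj(A+aI)=\omega_d\frac{\mathrm d}{\mathrm da}\det(A+aI)$. Now integrate by parts in $a$. The boundary terms vanish because $m(A)\det(A+m(A)I)=0$.
\end{proof}

\subsection{Gaussian regression}

Let $G$ be a regular Gaussian field with covariance $\rho$, and let $\gamma$ be the density of $N(0,\Lambda)$. Suprema of continuous Gaussian fields over compact sets have moments of all orders \cite[Chapter~2]{AT}. In particular, the even function $\rho$ is $C^4$. With $b:=-\Lambda^{-1}\nabla\rho$, we can write
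\begin{equation}\label{eq:regression}
G=G(0)\rho+\ip{\nabla G(0)}{b}+Y,
\end{equation}
where $G(0)$, $\nabla G(0)$ and the centered Gaussian field $Y$ are independent. The field $Y$ is $C^2$, and is $C^4$ if $G$ is. It satisfies $Y(0)=0$, $\nabla Y(0)=0$ and $\nabla^2Y(0)=\nabla^2G(0)+G(0)\Lambda$. Since $\rho$ is even and $\nabla^2\rho(0)=-\Lambda$,
\begin{equation}\label{eq:b}
\norm{b(s)-s}\le C\norm s^3,\qquad\norm{\nabla^2\rho(s)+\Lambda}\le C\norm s^2\qquad(\norm s\le2).
\end{equation}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prp:models}]
(a) Take $Z=G-U$. By \eqref{eq:regression}, we may define $\mu_{v,g}$ through
\begin{gather*}
\int\phi\d\mu_{v,g}=\E\big[\varphi(v+U(0))\,\gamma(g+\nabla U(0))\,\phi(z_{v,g})\big],\\
z_{v,g}=(v+U(0))\rho+\ip{g+\nabla U(0)}b+Y-U .
\end{gather*}
Weak continuity follows by dominated convergence. By \eqref{eq:M},
\[
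M(z_{0,g})\le C\,M(U)M(Y)(1+|U(0)|)(1+\norm{g+\nabla U(0)}).
\]
The function $(1+|x|)^q\varphi(x)$ is bounded, and $M(Y)$ has all moments and is independent of $U$. Hence $h(g)\le C\,\E[M(U)^q\tilde\gamma(g+\nabla U(0))]$, where $\tilde\gamma(x)=(1+\norm x)^q\gamma(x)$. It follows that $h$ is bounded and that $\int\norm g\,h(g)\d g\le C\,\E[(1+\norm{\nabla U(0)})M(U)^q]$. In the three special cases, take $U=u$, $u-V$ and $u/V$. These are constant in space, so $M(U)=1$.

(b) Take $Z=X-u$ and $\varepsilon=u$, and put $y=\sqrt{u+v}$. The law of $(G_1,\dots,G_k)$ is invariant under orthogonal transformations of $\R^k$. Conditioning on $Z(0)=v$ therefore gives the same law for $Z$ as conditioning on $(G_1,\dots,G_k)(0)=(y,0,\dots,0)$, in which case $\nabla Z(0)=2y\nabla G_1(0)$. So, with $p_k$ the $\chi_k^2$ density, $\mu_{v,g}$ is $p_k(u+v)(2y)^{-d}\gamma(g/(2y))$ times the law of
\[
\Big(y\rho+\frac{\ip gb}{2y}+Y\Big)^2+\sum_{i=2}^k\big(G_i-G_i(0)\rho\big)^2-u .
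\]
This is weakly continuous, and \eqref{eq:M} gives $h(g)\le C(1+\norm g)^{2q}\gamma(g/(2\sqrt u))$.

(c) Put $\mathbf G=(G_1,\dots,G_k)$ and $U=u\norm{\mathbf G}$. Since $k>d$, Bulinskaya's lemma shows that $\mathbf G$ has no zero. So $U$ is $C^2$ and $E_X(u)=\{G>U\}$. Let
\[
N=1+\sup_{B(0,1)}\big(\norm{D\mathbf G}+\norm{D^2\mathbf G}\big),\qquad y=\min(1,\norm{\mathbf G(0)}).
\]
On $B(0,y/(2N))$ we have $\norm{\mathbf G}\ge y/2$, and hence $\norm{\nabla^2U}\le|u|(N+2N^2/y)$. Thus $M(U)\le CN^2/y$, while $\norm{\nabla U(0)}\le|u|N$. The variable $N$ has all moments, and $\E y^{-q'}<\infty$ for $q'<k$. H\"older's inequality gives the condition in (a) for every $q<k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:density}]
Suppose first that $\delta(z)\ge t>0$. For a unit vector $\theta$ with $\ip n\theta>0$, the point $s=2t\ip n\theta\theta$ lies on $\partial B(tn,t)$. Therefore, as $s\to0$,
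\[
0\le z(s)=\tfrac12\norm s^2\big(\norm g/t+H[\theta]+o(1)\big).
\]
Letting $\theta$ tend to a unit vector in $n^\perp$ shows that $1/t-\kappa_i\ge0$ for all $i$. Consequently,
\begin{equation}\label{eq:monotone}
t^{1-d}J_t\,\I{\delta\ge t}=\I{\delta\ge t}\prod_{i=1}^{d-1}(1/t-\kappa_i)\quad\text{is non-negative and non-increasing in }t.
\end{equation}
This also holds, trivially, for $d=1$.

Let $\Sigma=\{Z=0\}$, and for $s\in\Sigma$ write $n(s)$, $\delta(s)$, $J_t(s)$ for the quantities attached to $Z(s+\cdot)$. The map $(s,t)\mapsto s+tn(s)$ is $C^1$ on $\Sigma\times(0,\infty)$, with Jacobian $|J_t(s)|$. If $0<t\le\delta(s)$, then $x=s+tn(s)$ satisfies $\tilde R^{(u)}(x)=t$, and $s$ is a nearest point to $x$ in $\{Z\le0\}$.

Conversely, let $t=\tilde R^{(u)}(x)\in(0,\infty)$ and let $s$ be a nearest point. Then $s\in\Sigma$ and $Z>0$ on $B^\circ(x,t)$. Hence $\ip{\nabla Z(s)}y\ge0$ whenever $\ip{x-s}y>0$, which forces $x=s+tn(s)$, and so $t\le\delta(s)$. The nearest point is unique wherever the Lipschitz function $\tilde R^{(u)}$ is differentiable, hence almost everywhere. The area formula now gives
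\[
\Leb_d\big\{x\in[0,1]^d:0<\tilde R^{(u)}(x)\le r\big\}=\int_\Sigma\int_0^r\I{s+tn(s)\in[0,1]^d}\,J_t(s)\,\I{\delta(s)\ge t}\d t\,\Leb_{d-1}(\mathrm ds).
\]
By stationarity, the left side has expectation $C_d^*\,\P(R_0^{(u)}\le r)$. On the right, apply Lemma~\ref{lem:KR} and integrate first in $s$. This proves \eqref{eq:density}.

The monotonicity follows from \eqref{eq:monotone}. It implies $1\ge\int_0^rf(r)(t/r)^{d-1}\d t=rf(r)/d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Write $g=\nabla z(0)=ran$. On $B^\circ(rn,r)\subset B(0,2r)$ we have $\ip gs>a\norm s^2/2$, with equality on the boundary. For $s\in B(0,2r)$, Taylor's formula gives
\[
|z(s)-\ip gs|\le\tfrac12\norm s^2\sup_{B(0,2r)}\norm{\nabla^2z},\qquad
\big|z(s)-\ip gs-\tfrac12H[s]\big|\le\tfrac12w_r\norm s^2 .
\]
Since $H[s]\ge-m(H)\norm s^2$, part (a) follows.

In case (b), $m(H)=-\lambda_{\min}(H)$. The set of $\theta\in\Sph$ with $a+H[\theta]+w_r<0$ is then non-empty, open and symmetric, so it contains a vector with $\ip n\theta>0$. At the boundary point $s=2r\ip n\theta\theta$ we get $z(s)\le\frac12\norm s^2(a+H[\theta]+w_r)<0$. By continuity, $z$ is negative at some point of $B^\circ(rn,r)$.
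\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: subtracting the Steiner polynomial.}
The function $\norm g^{2-d}$ is integrable near the origin, so Assumption~\ref{ass}(ii) gives
\begin{equation}\label{eq:integrable}
\int_{\R^d}\norm g\big(1+1/\norm g\big)^{d-1}h(g)\d g<\infty .
\end{equation}
We have $|\kappa_i|\le M/\norm g$, $M\ge1$ and $q>d-1$. Lemma~\ref{lem:KR} and \eqref{eq:integrable} therefore show that the integrals in Definition~\ref{def:LKC} converge absolutely. As $J_r=\sum_{j=1}^d(-r)^{j-1}e_{j-1}$, they also give
\begin{equation}\label{eq:Sprime}
S'(r)=\int_{\R^d}\norm g\int J_r\d\mu_g\d g .
\end{equation}
By Proposition~\ref{prp:density},
\begin{equation}\label{eq:defect}
S'(r)-C_d^*f(r)=\int_{\R^d}\norm g\int J_r\,\I{\delta<r}\d\mu_g\d g=I_1(r)+I_2(r),
\end{equation}
where $I_1$ and $I_2$ are the contributions of $\{2rM>1\}$ and $\{2rM\le1\}$.

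\emph{Step 2: bounds.}
On $\{2rM>1\}$,
\[
|J_r|\le(1+rM/\norm g)^{d-1}\le(1+1/\norm g)^{d-1}(2rM)^q .
\]
Hence $I_1(r)=O(r^q)$ by \eqref{eq:integrable}.

In $I_2$, substitute $g=ran$ with $a>0$ and $n\in\Sph$. Then
\begin{equation}\label{eq:polar}
\norm g\,J_r\d g=r^{d+1}\,a\,\det(H^{(n)}+aI)\d a\d n .
\end{equation}
If $2rM\le1$, then $\sup_{B(0,2r)}\norm{\nabla^2z}\le M$. By Lemma~\ref{lem:ball}(a), $\delta<r$ then implies $a\le M\le1/(2r)$. So
\begin{gather}
I_2(r)=r^{d+1}\int_{\Sph}\int_0^{1/(2r)}a\,A_r(a,n)\d a\d n,\label{eq:I2}\\
A_r(a,n):=\int\det(H^{(n)}+aI)\,\I{\delta<r,\ 2rM\le1}\d\mu_{ran}.\notag
\end{gather}
In \eqref{eq:I2} we have $\norm{ran}\le1/2$, so the boundedness of $h$ on $B(0,1)$ yields
\begin{equation}\label{eq:dominate}
|A_r(a,n)|\le\int(2M)^{d-1}\I{M\ge a}\d\mu_{ran}\le C\min(1,a^{d-1-q}).
\end{equation}
If $q<d+1$, this gives $I_2(r)=O(r^{d+1}r^{-(d+1-q)})=O(r^q)$, and (a) is proved.

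\emph{Step 3: the limit of $A_r$.}
Let $q>d+1$ and write $m=m(H)$. Fix $n$, and fix $a>0$ with $\mu_0(m=a)=0$; this excludes at most countably many values of $a$. We claim that
\begin{equation}\label{eq:Alimit}
\lim_{r\to0}A_r(a,n)=\int\det(H^{(n)}+aI)\,\I{m>a}\d\mu_0 .
\end{equation}
By Lemma~\ref{lem:ball}, the symmetric difference of $\{\delta<r,\,2rM\le1\}$ and $\{m>a\}$ is contained, up to a $\mu_{ran}$-null set, in
\[
\{2rM>1\}\cup\{|m-a|\le w_r\}.
\]
The first set has measure $O(r^q)$. For $r\le t$, the second is contained in the closed set $\{|m-a|\le w_t\}$. By weak continuity and the portmanteau theorem,
\[
\limsup_{r\to0}\mu_{ran}(|m-a|\le w_r)\le\mu_0(|m-a|\le w_t).
\]
As $t\to0$, the right side decreases to $\mu_0(m=a)=0$.

The function $z\mapsto\det(H^{(n)}+aI)$ is continuous and bounded in absolute value by $(a+M)^{d-1}$. Since $q>d-1$, it is uniformly integrable under the measures $\mu_g$, $\norm g\le1$. We may therefore replace the indicator in $A_r$ by $\I{m>a}$, with an error $o(1)$. The resulting integrand is $\mu_0$-almost everywhere continuous, so weak convergence and uniform integrability give \eqref{eq:Alimit}.

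\emph{Step 4: conclusion.}
For $q>d+1$, the function $a\min(1,a^{d-1-q})$ is integrable on $(0,\infty)$, and $\int\norm H^{d+1}\d\mu_0<\infty$. In particular, $K$ is finite. By \eqref{eq:I2}--\eqref{eq:Alimit}, dominated convergence, Fubini's theorem and Lemma~\ref{lem:average},
\[
\lim_{r\to0}\frac{I_2(r)}{r^{d+1}}=\int\int_{\Sph}\int_0^{m}a\det(H^{(n)}+aI)\d a\d n\d\mu_0=-\omega_dK .
\]
Since $I_1(r)=O(r^q)=o(r^{d+1})$, \eqref{eq:defect} gives \eqref{eq:main-density}. Integration gives \eqref{eq:main-cdf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Apply \eqref{eq:regression} to $X$. The measure $\mu_g$ is $\varphi(u)\gamma(g)$ times the law of
\begin{equation}\label{eq:zg}
z_g=z_0+\ip gb,\qquad z_0=u(\rho-1)+Y .
\end{equation}
The Hessian $H=\nabla^2z_g(0)=W-u\Lambda$ does not depend on $g$. Write $m=m(H)$. Let $N=1+\sup_{B(0,2)}\norm{\nabla^2z_0}$; if $X$ is $C^4$, add to $N$ the suprema over $B(0,2)$ of $\norm{D^3z_0}$ and $\norm{D^4z_0}$. Then $\E N^j\le C_j\bar u^j$ for all $j\ge1$. All constants below, including those implicit in $O(\cdot)$, are deterministic and independent of $u$, $r$ and $n$.

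\emph{Step 1: the critical size of the gradient.}
The points of $B^\circ(rn,r)$ are
\[
s=2r\tau\ip n\theta\theta,\qquad0<\tau<1,\quad\theta\in\Sph,\quad\ip n\theta\ne0 ,
\]
and they satisfy $\norm s^2=2r\tau\ip ns$. By \eqref{eq:b}, $\ip n{b(s)}=\ip ns(1+O(r^2))$ for $r\le1$. Choose $r_0\le1$ so that the last factor lies in $[1/2,3/2]$ for $r\le r_0$, and define
\[
a_r(n):=\sup_{s\in B^\circ(rn,r)}\frac{-z_0(s)}{r\ip n{b(s)}}=\sup_{\tau,\theta}\Big\{-\tau\,\frac{2z_0(s)}{\norm s^2}\,\frac{\ip ns}{\ip n{b(s)}}\Big\}.
\]
By \eqref{eq:zg}, $\delta(z_{ran})<r$ if $0<a<a_r(n)$, and $\delta(z_{ran})\ge r$ if $a>a_r(n)$. Since $2|z_0(s)|\le N\norm s^2$ and $\tau$ can tend to $0$, we have $0\le a_r(n)\le2N$ and
\begin{equation}\label{eq:ar}
a_r(n)=\sup_{\tau,\theta}\big\{-2\tau z_0(s)/\norm s^2\big\}+O(Nr^2).
\end{equation}

Put $F_n(x)=\int_0^xa\det(H^{(n)}+aI)\d a$. On $[0,2N]$ we have $|F_n'|\le CN^d$ and $|F_n''|\le CN^{d-1}$. By \eqref{eq:defect} and \eqref{eq:polar},
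\[
S_u'(r)-\bar\Phi(u)f_u(r)=\varphi(u)r^{d+1}\int_{\Sph}\E\int_0^{a_r(n)}\gamma(ran)F_n'(a)\d a\d n .
\]
Now $\gamma(ran)=\gamma(0)+O(r^2a^2)$. Also $\omega_dK_u=-\varphi(u)\gamma(0)\int_{\Sph}\E F_n(m)\d n$, by Lemma~\ref{lem:average} and \eqref{eq:Ku}. Hence the left side of \eqref{eq:uniform} is at most
\begin{equation}\label{eq:Q}
C\varphi(u)r^{d+1}\big(\bar u^{d+3}r^2+|Q|\big),\qquad Q:=\int_{\Sph}\E\big[F_n(a_r(n))-F_n(m)\big]\d n .
\end{equation}

\emph{Step 2: $C^2$ paths.}
We have $|2z_0(s)/\norm s^2-H[\theta]|\le w_r(z_0)$ and $\sup_{\tau,\theta}(-\tau H[\theta])=m$. Moreover, $w_r(z_0)\le C\bar ur^2+w_r(Y)$ by \eqref{eq:b}. So \eqref{eq:ar} gives
\[
|a_r(n)-m|\le w_r(Y)+C(N+\bar u)r^2 .
\]
By the Cauchy--Schwarz inequality, $|Q|\le C(\bar u^d\eta(r)+\bar u^{d+1}r^2)$, where $\eta(r)=(\E\,w_r(Y)^2)^{1/2}$. Dominated convergence gives $\eta(r)\to0$, which proves \eqref{eq:uniform}.

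\emph{Step 3: $C^4$ paths.}
We show that the corrections of order $r$ in the directions $n$ and $-n$ cancel. Fix $n$. For $(\tau,\theta)\in[0,1]\times\Sph$ and $t\in\R$, let
\[
\psi(\tau,\theta)=\tfrac23\tau^2\ip n\theta\,D^3z_0(0)(\theta,\theta,\theta),\qquad
\alpha(t)=\max_{\tau,\theta}\big\{-\tau H[\theta]-t\,\psi(\tau,\theta)\big\}.
\]
The function $\psi$ is even in $\theta$, bounded by $CN$, and Lipschitz with constant $CN$. Taylor's formula in \eqref{eq:ar} gives $a_r(\pm n)=\alpha(\pm r)+O(Nr^2)$, and $\alpha(\pm r)=m+O(Nr)$. Since $F_{-n}=F_n$,
\begin{equation}\label{eq:pair}
F_n(a_r(n))+F_{-n}(a_r(-n))-2F_n(m)=F_n'(m)\big(\alpha(r)+\alpha(-r)-2m\big)+O(N^{d+1}r^2).
\end{equation}

For $d\ge2$, let $\Delta$ be the gap between the two smallest eigenvalues of $H$, and put $\zeta=\min(m,\Delta)$. For $d=1$, put $\zeta=m$. We have $F_n'(m)=m\,\adj(H+mI)[n]$. If $m>0$ and $d\ge2$, the eigenvalues of $H+mI$ lie in $[0,2N]$ and the two smallest are $0$ and $\Delta$, so $\norm{\adj(H+mI)}\le\Delta(2N)^{d-2}$. In all cases, therefore,
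\begin{equation}\label{eq:gap}
|F_n'(m)|\le\zeta(2N)^{d-1}.
\end{equation}

Suppose that $\zeta>0$, and let $e$ be a unit eigenvector of $H$ for the eigenvalue $-m$. In the definition of $\alpha$ we may restrict to $\ip\theta e\ge0$. Put $y=1-\ip\theta e^2$ and $x=\max(1-\tau,\norm{\theta-e})$. Then $\norm{\theta-e}^2/2\le y\le1$, so
\[
m+\tau H[\theta]\ge\zeta\big((1-\tau)+\tau y\big)\ge\zeta\max(1-\tau,y)\ge\zeta x^2/2 .
\]
Evaluating at $(1,e)$ for the lower bound, we obtain
\[
0\le\alpha(t)-m+t\,\psi(1,e)\le\sup_{x\ge0}\big\{CN|t|x-\zeta x^2/2\big\}\le CN^2t^2/\zeta .
\]
Thus $|\alpha(r)+\alpha(-r)-2m|\le CN^2r^2/\zeta$. By \eqref{eq:gap}, the right side of \eqref{eq:pair} is $O(N^{d+1}r^2)$. The same holds when $\zeta=0$, since then $F_n'(m)=0$. Taking expectations and integrating in $n$ gives $|Q|\le C\bar u^{d+1}r^2$. By \eqref{eq:Q}, the bound \eqref{eq:uniform} holds with $\eta=0$.
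\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:sharp}]
(a) By homogeneity and dominated convergence,
\[
u^{-d-1}\,\E\,\cD(W-\lambda uI)\to\cD(-\lambda I)=(-1)^d\lambda^{d+1}/(d+1).
\]
The claim follows from \eqref{eq:Ku}.

(b) Let $X_\epsilon$ have covariance
\[
(1-\epsilon)\exp\Big(-\frac{\lambda\norm s^2}{4(1-\epsilon)}\Big)+\epsilon\exp\Big(-\frac{\lambda\norm s^2}{4\epsilon}\Big).
\]
Then $\Lambda=\lambda I$, and \eqref{eq:covW} holds with $\beta=\lambda^2/(4\epsilon(1-\epsilon))$.

We use a standard fact \cite[Section~11.6]{AT}. For a centered Gaussian matrix $W$ of any size with covariance \eqref{eq:covW}, $\E\det(W+xI)$ does not depend on $\beta$, and it equals $\det(xI)$ if $\lambda=0$. Indeed, the coefficient of $\beta$ is symmetric in all four indices, so the terms of Wick's expansion that contain it cancel under a transposition of columns. Applying this to $W^{(n)}$ in \eqref{eq:Sprime} shows that $S_u$, and hence each $C_j^*$, is independent of $\epsilon$.

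Let $G$ be the centered Gaussian field with covariance $e^{-\norm s^2/2}$. The matrix $W_0=\nabla^2G(0)$ has covariance \eqref{eq:covW} with $\beta=1$ and $\lambda=0$. As $\epsilon\to0$, $(W-\lambda uI)/\sqrt\beta$ converges in law to $W_0$, with bounded moments of all orders. Therefore
\[
\beta^{-(d+1)/2}\,\E\,\cD(W-\lambda uI)\to\E\,\cD(W_0),
\]
and it suffices to show that $\E\,\cD(W_0)<0$. Write $A\succeq0$ when $A$ is positive semidefinite. Since $\E\det(W_0+aI)=a^d$,
\begin{equation}\label{eq:DW0}
\E\,\cD(W_0)=\int_0^\infty\Big(a^d-\E\big[\det(W_0+aI)\I{W_0+aI\succeq0}\big]\Big)\d a .
\end{equation}

We bound the integrand by the touching paraboloid argument of Alexandrov, Bakelman and Pucci. By the Borel--Cantelli lemma, almost surely $G(s)=O(\norm s)$ at infinity. So for $a>0$ and every $y\in\R^d$, the function $a\norm{s-y}^2/2+G(s)$ attains its minimum. At a minimizer, $T(s):=s+\nabla G(s)/a$ equals $y$ and $DT(s)\succeq0$. The area formula gives
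\[
1\le\int_{\R^d}\I{T(s)\in[0,1]^d}\,\det DT(s)\,\I{DT(s)\succeq0}\d s .
\]
The law of $(\nabla G(s),\nabla^2G(s))$ does not depend on $s$. Taking expectations and integrating in $s$, we get
\[
1\le a^{-d}\,\E\big[\det(W_0+aI)\I{W_0+aI\succeq0}\big].
\]
The integrand in \eqref{eq:DW0} is thus non-positive, and it is continuous in $a$. For symmetric $A\ne0$, $\mathrm{Var}(\tr AW_0)=(\tr A)^2+2\tr A^2>0$. Hence $W_0$ is non-degenerate, and is positive definite with positive probability. The integrand is therefore negative at $a=0$, and $\E\,\cD(W_0)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Take $\xi$ independent of $Y$. With $r=t/u$, Proposition~\ref{prp:density} and \eqref{eq:zg} give
\begin{equation}\label{eq:rescaled}
\frac1uf_u\Big(\frac tu\Big)=\frac{\varphi(u)}{u\bar\Phi(u)}\;\E\Big[\norm\xi\det\Big(I+\frac{rH^{(n)}}{\norm\xi}\Big)\I{\delta(z_\xi)\ge r}\Big].
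\end{equation}
Let $u\to\infty$ and $t\to t_0\in[0,\infty)$ jointly, with $t>0$. The factor in front tends to $1$. Almost surely, $rH\to-t_0\Lambda$, so $r\,m(H)\to t_0\norm\Lambda$. Also, by \eqref{eq:b},
\[
r\,w_r(z_\xi)\le Cur^3+r\,w_r(Y+\ip\xi b)\to0 .
\]
Lemma~\ref{lem:ball} then shows that $\I{\delta(z_\xi)\ge r}\to\I{\norm\xi>t_0\norm\Lambda}$ almost surely. The integrand in \eqref{eq:rescaled} is dominated by $\norm\xi(1+C(1+\norm W)/\norm\xi)^{d-1}$, which is integrable because $\xi$ and $W$ are independent. Hence \eqref{eq:rescaled} tends to $f_\infty(t_0)$.

By dominated convergence, $f_\infty$ is continuous on $[0,\infty)$. The joint limit just proved therefore implies uniform convergence on bounded subsets of $(0,\infty)$. By Proposition~\ref{prp:density}, the densities \eqref{eq:rescaled} are at most $d/t$, and so is their limit. The convergence is thus uniform on $(0,\infty)$.

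To see that $f_\infty$ has mass one, it is enough to check tightness. Fix $e\in\Sph$. Given $X(0)=x$, the variable $X(s)$ has law $N(x\rho(s),1-\rho(s)^2)$. So, given $X(0)>u$, the variable $u(X(te/u)-u)$ converges in law to $\mathcal E+t\ip\xi e-t^2\Lambda[e]/2$, where $\mathcal E$ is standard exponential and independent of $\xi$. Therefore
\[
\limsup_{u\to\infty}\P(uR_0^{(u)}>t)\le\P\big(\mathcal E+t\ip\xi e\ge t^2\Lambda[e]/2\big),
\]
which tends to $0$ as $t\to\infty$.

Finally, let $\Lambda=\lambda I$, so that $\norm\xi$ has density $c\,x^{d-1}e^{-x^2/(2\lambda)}$ for a constant $c$. The substitution $x=y+\lambda t$ gives
\[
f_\infty(t)=c\int_{\lambda t}^\infty x(x-\lambda t)^{d-1}e^{-x^2/(2\lambda)}\d x=\E\Big[(\norm\xi+\lambda t)\,e^{-t\norm\xi-\lambda t^2/2}\Big].
\]
Integrating in $t$ yields the stated survival function.
\end{proof}

\end{document}
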